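\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\pp}{\widetilde{\mathrm{pp}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\leg}[2]{\left(\tfrac{#1}{#2}\right)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Aut}{Aut}

\title{Classifying the Congruences for Partition Pairs with Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
For each $e\le 7$ we determine all arithmetic progressions on which
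Jennings-Shaffer's partition pair function is divisible by $3^e$, and we give
explicit congruences modulo every power of $3$. We also show that his three
congruences are the only ones of Ramanujan's type whose modulus is a prime power.
The proofs use Borcherds products, $3$-adic logarithms in imaginary quadratic
fields, and a count of cubic fields.
\end{abstract}

\maketitle

\section{Introduction}

Write $s(\pi)$ for the smallest part of a non-empty partition $\pi$. Let $\pp(n)$
count the ordered pairs of partitions $(\pi_1,\pi_2)$ of total size $n$ in which
$\pi_1$ is non-empty and every part $k$ of $\pi_2$ satisfies
$s(\pi_1)\le k<2s(\pi_1)$. For instance $\pp(3)=5$, from the pairs
$(3,\emptyset)$, $(1+2,\emptyset)$, $(1+1+1,\emptyset)$, $(1+1,1)$, and $(1,1+1)$.
The first values are $1,3,5,10,15,26,38,60$. Jennings-Shaffer \cite{JS}
introduced this function and proved that
\begin{equation}\label{JS}
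\pp(3n+2)\equiv0\pmod 3,\qquad \pp(5n+3)\equiv\pp(5n+4)\equiv0\pmod 5.
\end{equation}

We ask on which progressions $An+B$ such congruences hold. Throughout,
$1\le B\le A$ and $n$ runs over the non-negative integers.
Ahlgren and Boylan \cite{AB} settled the corresponding question for the partition
function when the step and the modulus are the same prime. For general
progressions, necessary conditions were found by Radu \cite{Radu}, and for mock
theta functions by Ahlgren and Kim \cite{AK} and Andersen \cite{And}. The closest
general result is due to Wang \cite[Theorems A and B]{Wang}. Together with the
modularity in Section 2, it implies that a congruence
$\pp(\ell n+B)\equiv0\pmod\ell$ exists for only finitely many primes $\ell$.

For $n\ge1$ write
\begin{equation}\label{df}
24n-9=df^2,\qquad d \text{ squarefree},\quad f\geq1,
\end{equation}
so that $d\equiv7\pmod 8$. Let $f_\ell$ be the largest divisor of $f$ prime to
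$\ell$. Put $\chi_d=\leg{-d}{\cdot}$ and $\epsilon=\leg{-4}{\cdot}$. Let $w_d$ be
the multiplicative function with
\[
w_d(p^j)=\sigma(p^j)-\chi_d(p)\sigma(p^{j-1})\qquad(j\ge1),
\]
where $\sigma$ is the sum of divisors, and let $w_d$ vanish at non-integers.
Finally set
\[
W(n)=\delta(d)\,w_d(f_3),\qquad
\delta(d)=\begin{cases}3&\text{if } d\equiv3\pmod 9,\\ 1&\text{otherwise.}\end{cases}
\]
Our main result says that this elementary function governs the congruences modulo
powers of $3$, on progressions of any step.

\begin{theorem}\label{ThmThree}
Suppose $3^v$ divides both $A$ and $8B-3$, where $v\ge0$, and let $e\le 3v+7$. Then
\[
\pp(An+B)\equiv0\pmod{3^e}\quad\text{for all } n
\]
if and only if $W(An+B)\equiv0\pmod{3^e}$ for all $n$.
\end{theorem}

The factor $\delta$ gives the family
\begin{equation}\label{family}
\pp\left(3^{2j+1}n+\tfrac{13\cdot9^j+3}{8}\right)\equiv0\pmod3\qquad(j\ge0),
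\end{equation}
whose first member is in \eqref{JS}. The factor $w_d$ gives, for example,
\[
\pp(625n+16)\equiv0\pmod 3,\qquad \pp(343n+31)\equiv0\pmod 9.
\]
It also gives congruences modulo every power of $3$. If $e\le3v+7$ and
$p\equiv-1\pmod{3^e}$ is prime, then $3^e\mid\pp(n)$ whenever $3^vp^3\mid 8n-3$
and $p^4\nmid 8n-3$.

Our second result concerns all primes.

\begin{theorem}\label{ThmOthers}
Let $\ell$ be prime and suppose $\pp(An+B)\equiv0\pmod\ell$ for all $n$.
\begin{enumerate}
\item[(i)] Then $\ell\ne2$, and $\ell\mid A$ unless $\ell=3$.
\item[(ii)] Suppose $A$ is a power of $\ell$. Then either $\ell=3$ and the
progression lies in one of those in \eqref{family}, or $\ell=5$ and
$B\equiv3,4\pmod5$. In neither case does the congruence hold modulo $\ell^2$.
\end{enumerate}
In particular, \eqref{JS} lists all congruences $\pp(mn+B)\equiv0\pmod m$ with
$m>1$ a prime power.
\end{theorem}

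We deduce Theorem \ref{ThmThree} from a formula for the residue of each individual
$\pp(n)$. Let $h$ be the class number of $K=\Q(\sqrt{-d})$, let
$\p=(2,\frac{1+\sqrt{-d}}2)$, and let $\alpha$ generate $\p^h$. With $\log_\ell$
the $\ell$-adic logarithm, define
\[
L_\ell(d)=\frac{(\ell-\chi_d(\ell))\log_\ell(\alpha/\bar\alpha)}
{\sqrt{-d}\,\log_\ell2}\in\Q_\ell .
\]

\begin{theorem}\label{ThmFormula}
The numbers $L_3(d)$ and $L_5(d)$ lie in $\Z_3$ and $\Z_5$. Let $n\ge1$, with $d$
and $f$ as in \eqref{df}.
\begin{enumerate}
\item[(i)] If $3^v\mid 8n-3$, then
\[
\pp(n)\equiv-\epsilon(f)\frac{w_d(f_3)}{f_3}L_3(d)\pmod{3^{3v+3}}.
\]
\item[(ii)] If $n\equiv1\pmod5$, then
\[
\pp(n)\equiv\epsilon(f)\frac{w_d(f_5)+3w_d(f_5/3)}{f_5}L_5(d)\pmod 5.
\]
\end{enumerate}
\end{theorem}

Part (ii) yields new congruences modulo $5$, such as
$\pp(1215n+51)\equiv0\pmod5$. By class field theory, $L_3(d)/\delta(d)$ is a unit
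unless a certain cubic field exists. The Davenport--Heilbronn theorem shows that
this field exists for at most half of the $d$ with any prescribed local
conditions. This gives the necessity in Theorem \ref{ThmThree}, and also the
following.

\begin{corollary}\label{CorDensity}
The set of $n$ with $3\nmid\pp(n)$ has lower density at least $5/(2\pi^2)>1/4$.
\end{corollary}

These results fall short of a list of all congruences. We do not classify
congruences modulo a prime $\ell\ge5$ when the step is a multiple of $\ell$ but not
a power of $\ell$, nor those modulo $3^e$ with $e>3v+7$.

Several ideas come from earlier work. The Borcherds product we use was studied by
Ono, Rolen, and Trebat-Leder \cite{ORT}. Recovering a constant term from the other
coefficients is Serre's method \cite{Serre1}. Guerzhoy \cite{Gue} relates $p$-adic
limits of traces of singular moduli to class numbers. Our Hecke congruences are
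analogues of Garvan's for $\mathrm{spt}(n)$ \cite{Gar}. James \cite{James} used the
Davenport--Heilbronn theorem to find many non-zero coefficients of forms of
half-integral weight. Rolen \cite{Rolen} and Wang \cite{Wang} excluded congruences
by reducing logarithmic derivatives of Borcherds products, and our filtration
arguments follow Kiming and Olsson \cite{KO}.

Section 2 collects the modular properties of $\pp(n)$. Theorem \ref{ThmFormula} is
proved in Section 3, Theorem \ref{ThmThree} and Corollary \ref{CorDensity} in
Section 4, and Theorem \ref{ThmOthers} in Section 5.

\section{Preliminaries}

Let $q=e^{2\pi i\tau}$ and $\theta=q\,\frac{d}{dq}$. For odd $\ell$, the operators
$U_\ell$ and $V_\ell$ send $\sum b(x)q^{x/8}$ to $\sum b(\ell x)q^{x/8}$ and
$\sum b(x)q^{\ell x/8}$. Put
\[
F(\tau)=\sum_D a(D)q^{D/8}=\sum_{n\ge1}\pp(n)q^{n-3/8},
\]
and, with $y=e^{2\pi iz}$,
\[
m(z;\tau)=\frac{y\,q^{-1/8}}{(q,y,q/y;q)_\infty}
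\sum_{n\in\Z}\frac{(-1)^ny^nq^{n(n+1)/2}}{1-yq^n}.
\]

\begin{proposition}
We have $F(\tau)=m(\tau;3\tau)$.
\end{proposition}
\begin{proof}
Corollary 2.2 of \cite{JS} at $z=1$ says that $q^{3/8}(q;q)_\infty F$ is the left
side of
\[
\sum_{n\in\Z}q^{6n^2+4n+1}\frac{1+q^{3n+1}}{1-q^{3n+1}}
=\sum_{n\in\Z}\frac{(-1)^nq^{(3n^2+5n+2)/2}}{1-q^{3n+1}},
\]
so we must prove this identity. Expand the geometric series, and put $k=|3n+1|$ and
$M=3N-1$. Since $\sum_{k\mid M}\leg k3=0$, the coefficient of $q^N$ on the left is
\[
\sum_{k\mid M}\leg k3\bigl(1+\sgn(M-2k^2)\bigr)=\sum_{k\mid M}\leg k3\sgn(M-2k^2).
\]
On the right it is
\[
\sum_{\substack{ks=2M,\ 0<k<s\\k+s\text{ odd}}}(-1)^{k-1}\leg k3
=\sum_{\substack{r\mid 2M\\ r\text{ odd}}}\leg r3\sgn(2M-r^2).
\]
Taken over all $r\mid2M$, the last sum vanishes by the symmetry $r\mapsto2M/r$. Its
terms with $r=2k$ add up to the negative of the coefficient on the left.
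\end{proof}

In Zwegers' notation $m(z;\tau)=-i\mu(z,z;\tau)$. By
\cite[Proposition 1.4 and Theorem 1.11]{Zw}, it is an even elliptic function of $z$
with poles only at the lattice points. Moreover, if
\[
\hat m(z;\tau)=m(z;\tau)+\sum_{k\ge1}\epsilon(k)
\operatorname{erfc}\bigl(k\sqrt{\pi\operatorname{Im}(\tau)/2}\,\bigr)q^{-k^2/8},
\]
then $\eta^3\hat m$ transforms under $\SL_2(\Z)$ like $P=\wp/(2\pi i)^2$. Expanding
at $z=0$ gives
\begin{align}
m(z;\tau)&=\frac{H(\tau)}{12}+\frac{P(z;\tau)}{\eta(\tau)^3},\label{mH}\\
\eta^3H&=-\frac{1+E_2}{2}
+12\sum_{\substack{r>s>0\\ r+s\text{ odd}}}(-1)^r(r+s)q^{rs/2},\label{Hformula}
\end{align}
where $E_2=1-24\sum\sigma(n)q^n$. The series
\[
H=\sum_x c(x)q^{x/8}=q^{-1/8}(-1+45q+231q^2+770q^3+\cdots)
\]
has integer coefficients. It is half of the mock modular form of Mathieu
moonshine. We put $F^*(\tau)=m(1/3;\tau)$, and a hat always denotes the completion
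coming from $\hat m$.

Let $E=(3E_2(3\tau)-E_2(\tau))/2$, which spans $M_2(\Gamma_0(3))$. Comparing
constant terms gives $P(\tau;3\tau)=E/12$ and $P(1/3;\tau)=-E/4$. Hence
\begin{gather}
12F=H|V_3+\frac{E}{\eta(3\tau)^3},\qquad 12F^*=H-\frac{3E}{\eta^3},\label{FH}\\
\hat F(-1/(3\tau))=-\sqrt{-i\tau}\,\hat F^*(\tau).\label{Fricke}
\end{gather}
Both $\eta(3\tau)^3\hat F$ and $\eta^3\hat F^*$ have weight $2$ on $\Gamma_0(3)$.
Since $E|U_3=E$, the series $3F^*=3F|U_3-E/\eta^3=-q^{-1/8}+\cdots$ has integer
coefficients.

For an odd prime $p$, let $H_p$ be the series whose coefficient of $q^{x/8}$ is
\begin{equation}\label{Hecke}
\epsilon(p)p\,c(p^2x)+\leg{-x}{p}c(x)+\epsilon(p)c(x/p^2)-(1+p)c(x).
\end{equation}
For $p\ge5$ define $F_p^*$ from $F^*$ in the same way, and define $F_p$ from $F$
with $\leg{-3x}p$ in place of $\leg{-x}p$. The first three terms form
$\epsilon(p)p$ times the Hecke operator $T(p^2)$. This operator preserves the
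transformation laws above, including \eqref{Fricke}, and it multiplies the
non-holomorphic parts by $1+p$. So $H_p$, $F_p$, and $F_p^*$ are weakly holomorphic
and transform like $\hat H$, $\hat F$, and $\hat F^*$.

We next describe the Borcherds product. Let $J=(\eta(\tau)/\eta(2\tau))^{24}$. This
is a coordinate on $X_0(2)$, and $J(-1/(2\tau))=2^{12}/J(\tau)$. Let
$d\equiv7\pmod8$ be positive and squarefree. There are $h$ classes under
$\Gamma_0(2)$ of positive definite forms $[2r,s,t]$ of discriminant $-d$ with
$s\equiv1\pmod4$. Let $\tau_1,\dots,\tau_h$ be the corresponding points
$(-s+\sqrt{-d})/(4r)$. The values $J_i=J(\tau_i)$ are algebraic integers dividing
$2^{12}$. Put $b(n)=\epsilon(n)c(dn^2)$.

\begin{proposition}\label{PropProduct}
We have
\begin{equation}\label{Psi}
\Psi:=\prod_{n\ge1}\prod_{k\bmod d}\bigl(1-e^{-2\pi ik/d}q^n\bigr)^{\chi_d(k)b(n)}
=\prod_{i=1}^h\frac{J-\bar J_i}{J-J_i}.
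\end{equation}
The value of $\Psi$ at the cusp $0$ is $(\bar\alpha/\alpha)^{12}$, and
\begin{equation}\label{logPsi}
\log\Psi=\sqrt{-d}\sum_{n,k\ge1}b(n)\frac{\chi_d(k)}{k}q^{nk}.
\end{equation}
\end{proposition}
\begin{proof}
The square of \eqref{Psi} is the theorem of Bruinier and Ono
\cite[Theorem 6.1]{BO} for the form $2H$; see \cite[Section 5.1]{ORT}. Formula
\eqref{logPsi} is the evaluation of a Gauss sum. The overall sign of the divisor
depends on conventions but not on $d$. It is fixed by the case $d=7$, where
$J_1=(-47+45\sqrt{-7})/2$ and $c(7)=45$.

The lattices $\mathfrak a_i=[\tau_i,1]$ represent the ideal classes of $K$, and
$[2\tau_i,1]=\p\mathfrak a_i$. Thus
$J_i=\Delta(\mathfrak a_i)/\Delta(\p\mathfrak a_i)$. The product of these values
telescopes along each coset of $\langle\p\rangle$ in the class group, and we get
$\prod J_i=\alpha^{12}$. Since $J$ vanishes at $0$, the claim follows.
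\end{proof}

We use the following theorem of Deligne and Rapoport
\cite[VII, Corollaire 3.12]{DR}. Let $g\in M_k(\Gamma(L))$ have integral
coefficients, let $\ell^s\,\|\,L$, and let $\gamma\in\Gamma_0(\ell^s)$. Then the
expansions of $g$ and $g|\gamma$ have the same valuation at each prime above
$\ell$. After multiplication by a large odd power of $\eta$, this applies to weakly
holomorphic forms of weight $1/2$. The next lemma is proved by Radu's method
\cite{Radu}.

\begin{lemma}\label{LemSquares}
Let $\ell$ be prime, and suppose $\ell^e\mid a(D)$ for all $D\equiv D_0\pmod N$. Let
$u$ be prime to $N$, and let $D_1>0$ satisfy $D_1\equiv u^2D_0\pmod N$. Then
$\ell^e\mid a(D_1)$. If $3\nmid\ell N$, then also $\ell^e\mid c(D_1/3)$.
\end{lemma}
\begin{proof}
Choose a prime $p\nmid6N$ with $\leg{-3D_1}p=-1$. We may replace $N$ by $Np$, and
adjust $u$ and $D_0$ so that $u\equiv1$ and $D_0\equiv D_1\pmod p$.

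Consider the four functions $\phi_j=\hat m((8\tau+j)/3;8\tau)$, for $j=0,1,2$, and
$\phi_3=\hat m(1/3;8\tau)$. Let $\Gamma_0(64)$ act in weight $1/2$ with the theta
multiplier. By \eqref{mH} it permutes the $\phi_j$ transitively, through reduction
modulo $3$. Also $\phi_0=\hat F(8\tau/3)$ and $\sum\phi_j=\frac13\hat H(8\tau)$. The
operator
\[
S_r\phi=\frac1N\sum_{k\bmod N}e^{-2\pi irk/N}\phi(\tau+3k/N)
\]
selects the terms $q^{x/3}$ with $x\equiv r\pmod N$. By the choice of $p$, the form
$S_{D_0}\phi_0$ is weakly holomorphic. By hypothesis it is divisible by $\ell^e$.

Let $\gamma=\mat{u_1}{u_2}{u_3}{u_4}\in\Gamma_0(64N^2)$ with $u_3>0$ and
$u_1\equiv u\pmod N$. Then
\[
\mat1{3k/N}01\gamma=\gamma'\mat1{3ku_4^2/N}01,
\]
where $\gamma'$ is integral, is congruent to $\gamma$ modulo $3$, and has bottom row
$(u_3,\,u_4-3ku_3u_4^2/N)$. The integer $u_3/N$ is divisible by $8$ and by every
prime factor of $u_3$, so $\gamma$ and $\gamma'$ have the same multiplier. Therefore
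\[
(S_{D_0}\phi_0)|\gamma=S_{D_1}(\phi_0|\gamma).
\]
This is divisible by $\ell^e$ when a large power of $\ell$ divides $u_3$. Taking
$\gamma\equiv\pm I\pmod3$ proves the first claim. If $3\nmid\ell N$, then $\gamma$
can be arbitrary modulo $3$. So every $S_{D_1}\phi_j$ is divisible by $\ell^e$, and
we sum over $j$.
\end{proof}

For the rest of this section we work modulo a prime $\ell\ge5$, with $U=U_\ell$ and
$V=V_\ell$. For $k\in\frac12\Z$, let $\M_k$ be the set of reductions of forms
$\eta^{3r}g_0$, where $r\in\Z$ and $g_0\in M_{k-3r/2}(\SL_2(\Z))$ is
$\ell$-integral. The filtration $\omega(g)$ of $g\ne0$ is the least $k$ with
$g\in\M_k$. We can always arrange that $\ell\mid r$, and then $\eta^{3r}$ is an
$\ell$th power. So the standard facts in integral weight \cite{Serre1,Katz2} give the
following for $0\ne g\in\M_k$.
\begin{enumerate}
\item[(a)] We have $\omega(g)\equiv k\pmod{\ell-1}$ and
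$\omega(g^\ell)=\ell\omega(g)$. The least exponent of $q$ in $g$ is at most
$\omega(g)/12$.
\item[(b)] We have $\theta g\in\M_{\omega(g)+\ell+1}$. Its filtration is
$\omega(g)+\ell+1$ if and only if $\ell\nmid2\omega(g)$.
\item[(c)] The series $g|U$ lies in some $\M_{k'}$, and
$(g|U)^\ell=g-\theta^{\ell-1}g$.
\end{enumerate}
If $2k$ is odd and $g|U\neq0$, it follows that $\ell\omega(g|U)\le k+\ell^2-1$ and
$\omega(g|U)\equiv k+\frac{\ell-1}2\pmod{\ell-1}$. Hence
\begin{equation}\label{Uweights}
\M_{1/2}|U\subset\M_{\ell-1/2}|U\subset\M_{\ell/2},\qquad
\M_{\ell/2}|U\subset\M_{\ell-1/2}.
\end{equation}
Let $g^\pm$ consist of the terms $q^{x/8}$ of $g$ with $\leg{-x}\ell=\pm1$, so that
\begin{equation}\label{pm}
2g^\pm=\theta^{\ell-1}g\pm\leg{-8}{\ell}\theta^{(\ell-1)/2}g.
\end{equation}
For $v\ge1$ put
\[
G_v=\begin{cases}H|V-\epsilon(\ell)^{(v+1)/2}H|U^v&\text{if $v$ is odd},\\
H-\epsilon(\ell)^{v/2}H|U^v&\text{if $v$ is even}.\end{cases}
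\]

\begin{lemma}\label{LemG}
Modulo $\ell$ we have $-2H^-=\theta^{\ell-1}H_\ell$ and
$\theta H^-\in\M_{\ell+3/2}$. If $v$ is odd, then $G_v\in\M_{\ell/2}$. If $v$ is
even, then $\omega(G_v)=\ell-1/2$.
\end{lemma}
\begin{proof}
By \eqref{Hecke}, $H_\ell=\epsilon(\ell)H|V^2-H|U|V-2H^-$ modulo $\ell$, and this
lies in $\M_{1/2}$. The first two claims follow, and so does
$G_1=\epsilon(\ell)H_\ell|U$. For odd $v$ we have $G_{v+1}=G_v|U$ and
$G_{v+2}=G_1+\epsilon(\ell)G_v|U^2$. So \eqref{Uweights} puts $G_v$ in
$\M_{\ell/2}$ or $\M_{\ell-1/2}$, according as $v$ is odd or even. If $v$ is even
and $G_v\in\M_{1/2}$, then $\eta^3G_v=-1+O(q)$ is the reduction of a holomorphic
form of weight $2$ and level $1$. There is no such form.
\end{proof}

\section{Proof of Theorem \ref{ThmFormula}}

We begin with the action of $U_3$, following the method of Watson and Atkin. Put
\[
t=\frac{\eta(3\tau)^{12}}{\eta(\tau)^{12}},\qquad Y=27t,\qquad
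\xi=\frac{\eta(9\tau)^3}{\eta(\tau)^3},\qquad\mathcal L=EY\,\Z[Y].
\]
The function $t$ is a coordinate on $X_0(3)$ with its pole at $0$, and
$E=\theta t/t$. So each weakly holomorphic form of weight $2$ on $\Gamma_0(3)$ is
$E$ times a Laurent polynomial in $t$. The only pole of $\xi$ on $X_0(9)$ is a simple
one at $0$.

\begin{lemma}\label{LemU}
If $g\in\mathcal L$, then $g|U_3$ and $(\xi g)|U_3$ lie in $27\mathcal L$.
Consequently, if $3^v\mid D$, then the coefficient of $q^{D/8}$ in
$g/\eta(3\tau)^3$ is divisible by $3^{3v+3}$.
\end{lemma}
\begin{proof}
Let $x_k$ denote either $(EY^k)|U_3/E$ or $(\xi EY^k)|U_3/E$. With $Z=Y(3\tau)$, the
classical modular equation for $t$ reads
\[
Y^3=(270Z+972Z^2+729Z^3)Y^2+(972Z+729Z^2)Y+729Z.
\]
It gives
\[
x_k=(270Y+972Y^2+729Y^3)x_{k-1}+(972Y+729Y^2)x_{k-2}+729Yx_{k-3}.
\]
For $-2\le k\le0$, the poles of $Y^k$ and $\xi Y^k$ on $X_0(9)$ have order at most
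$2$. So these $x_k$ are polynomials of degree at most $2$ in $Y$. Comparing three
coefficients shows that $(x_{-2},x_{-1},x_0)$ is
\begin{equation}\label{initial}
(Y^2,\ Y,\ 1)\qquad\text{or}\qquad
\left(-\tfrac{1}{81}(1+9Y+27Y^2),\ \tfrac1{27},\ 3Y\right),
\end{equation}
respectively. In the second case $x_1=27Y+756Y^2+2673Y^3+2187Y^4$. In both cases
induction gives $x_k\in27Y\Z[Y]$ for $k\ge1$.

For the last claim, use $\mathcal L\subset27\Z[[q]]$ and apply alternately the rules
\[
\frac{g}{\eta(3\tau)^3}\Big|U_3=\frac{g|U_3}{\eta^3},\qquad
\frac{g}{\eta^3}\Big|U_3=\frac{(\xi g)|U_3}{\eta(3\tau)^3}.\qedhere
\]
\end{proof}

\begin{proposition}\label{PropThreeAdic}
We have $c(3D)=9a(9D)-3a(D)$. If $3^v\mid D$, then
\begin{equation}\label{nine}
a(9D)\equiv-a(D)\pmod{3^{3v+3}}.
\end{equation}
If in addition $3D=9^id$ with $d$ squarefree, and $n$ is prime to $6$, then
\begin{equation}\label{HeckeThree}
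\epsilon(n)n\,a(Dn^2)\equiv w_d(n)a(D)\pmod{3^{3v+7}}.
\end{equation}
\end{proposition}
\begin{proof}
The non-holomorphic parts cancel in $\hat H|U_3+\hat H|V_3$. The product of this sum
with $\eta(3\tau)^3$ is $(\xi\eta^3\hat H)|U_3+(\eta^3\hat H)|V_3$. This has weight
$2$ on $\Gamma_0(3)$, has at most a simple pole at $0$, and begins $-1+231q$. Thus
\begin{equation}\label{HUV}
H|U_3+H|V_3=E(9Y-1)/\eta(3\tau)^3.
\end{equation}
By \eqref{FH} and \eqref{initial}, $12F|U_3^2=H|U_3+3EY/\eta(3\tau)^3$. Combining
this with \eqref{FH} and \eqref{HUV}, we find
\[
F|U_3^2+F=EY/\eta(3\tau)^3,\qquad H|U_3=9F|U_3^2-3F.
\]
With Lemma \ref{LemU}, this proves the first two claims.

Now let $p\ge5$ be prime. Since $\eta(3\tau)^3F_p=O(q)$, the form $\eta^3F_p^*$
vanishes at the cusp $0$. Hence $3\eta^3F_p^*=E\sum_{k\ge1}n_kt^{-k}$, a finite sum
with $n_k\in\Z$. Under $\tau\mapsto-1/(3\tau)$, the function $t$ becomes $1/(729t)$
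and $E$ becomes $-3\tau^2E$. So \eqref{Fricke} gives
\[
\eta(3\tau)^3F_p=-\tfrac19E\sum_{k\ge1}n_k(27Y)^k .
\]

We claim that $27\mid n_1$. For $j\ne0$ the series $Et^j=\theta(t^j)/j$ has no
constant term, so $n_1$ is the constant term of $3\eta^3tF_p^*$. The polar part of
$3F_p^*$ is $\pm q^{-p^2/8}$ plus a multiple of $q^{-1/8}$. Therefore $\pm n_1$ is
the coefficient of $q^{(p^2-9)/8}$ in $(q^3;q^3)_\infty^{12}/(q;q)_\infty^9$. This
exponent is $2$ modulo $3$. By Jacobi's identity,
$(q;q)_\infty^3=R(q^3)(1-3qS(q^3))$ with $R,S\in\Z[[q]]$ and $R(0)=1$. In
\[
(1-3qS)^{-3}=1+9qS+54q^2S^2+270q^3S^3+\cdots
\]
every term after the second is divisible by $27$, and the claim follows.

Thus $\eta(3\tau)^3F_p\in81\mathcal L$. By Lemma \ref{LemU}, the coefficients of
$F_p$ at multiples of $3^v$ vanish modulo $3^{3v+7}$. Let $n'$ be prime to $6p$, and
put $y_j=(\epsilon(p)p)^ja(p^{2j}n'^2D)$. Then modulo $3^{3v+7}$,
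\[
y_1\equiv(1+p-\chi_d(p))y_0,\qquad y_{j+1}\equiv(1+p)y_j-py_{j-1}\quad(j\ge1).
\]
So $y_j\equiv w_d(p^j)y_0$, and \eqref{HeckeThree} follows one prime at a time.
\end{proof}

\begin{proposition}\label{PropLog}
Let $\ell\in\{3,5\}$, $\beta\in\Z_\ell$, and $e,i_0\ge0$. With $d$ and $b(n)$ as in
Proposition \ref{PropProduct}, suppose that
\[
n\,b(\ell^in)\equiv\beta w_d(n)\pmod{\ell^e}
\]
for all $i\ge i_0$ and all $n$ prime to $2\ell$. Then
$\beta-\frac{24}{\ell-1}L_\ell(d)\in\ell^e\Z_\ell$.
\end{proposition}
\begin{proof}
We work over a finite extension of $\Q_\ell$ containing the $J_i$, the $\bar J_i$,
and the $d$th roots of unity. Let $X$ be the affinoid obtained from $X_0(2)$ by
removing the supersingular residue discs and the residue discs of the Heegner points
of discriminant $-d$. It contains both cusps. Its reduction is irreducible, so the
supremum norm of an analytic function on $X$ equals the supremum norm of its
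$q$-expansion.

The canonical lift of Frobenius \cite[Chapter 3]{Katz1} is a finite flat map $X\to X$
of degree $\ell$. At either cusp it raises the standard parameter to the $\ell$th
power. Pullback by this map is $V_\ell$, and its trace is $\ell U_\ell$. Hence
$U_\ell$ and $V_\ell$ act on the analytic functions on $X$, and they do not change the
value at the cusp $0$.

The functions $\Psi^\ell/(\Psi|V_\ell)^{\chi_d(\ell)}$ and $J^\ell/(J|V_\ell)$ are
analytic on $X$. By their product expansions, both are congruent to $1$ modulo the
maximal ideal. So the following are analytic on $X$:
\begin{align*}
\Lambda&=\frac1{\ell\sqrt{-d}}\log\frac{\Psi^\ell}{(\Psi|V_\ell)^{\chi_d(\ell)}}
=\sum_{n\text{ odd}}\ \sum_{\ell\nmid k}b(n)\frac{\chi_d(k)}kq^{nk},\\
\mathcal E&=-\frac1{24\ell}\log\frac{J^\ell}{J|V_\ell}
=\sum_{n\text{ odd}}\ \sum_{\ell\nmid k}\frac{q^{nk}}k.
\end{align*}
By Proposition \ref{PropProduct} and the transformation of $J$, their values at the
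cusp $0$ are
\[
\Lambda(0)=-\frac{12\log_\ell2}{\ell}L_\ell(d),\qquad
\mathcal E(0)=-\frac{(\ell-1)\log_\ell2}{2\ell}.
\]
The second is a unit for $\ell=3$ and $\ell=5$.

Write a positive integer as $N=2^r\ell^sN'$ with $N'$ prime to $2\ell$. Since
$\chi_d(2)=1$, the coefficient of $q^N$ in $\Lambda|U_\ell^{i_0}$ is
\[
\frac1{2^rN'}\sum_{n\mid N'}n\,b(\ell^{i_0+s}n)\chi_d(N'/n)
\equiv\frac{\beta\,\sigma(N')}{2^rN'}\pmod{\ell^e}.
\]
Here we used that the Dirichlet convolution of $w_d$ and $\chi_d$ is $\sigma$. Thus
$\Lambda|U_\ell^{i_0}\equiv\beta\mathcal E\pmod{\ell^e}$ on $X$. Evaluating at the
cusp $0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmFormula}(i)]
By \eqref{nine}, the limit $\lambda(D)=\lim_{i}(-1)^ia(9^iD)$ exists in $\Z_3$,
uniformly in $D$. It satisfies $\lambda(9D)=-\lambda(D)$, and
$\lambda(D)\equiv a(D)\pmod{3^{3v+3}}$ when $3^v\mid D$. By \eqref{HeckeThree},
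\[
\epsilon(n)n\,\lambda(3dn^2)=w_d(n)\lambda(3d)
\]
for $n$ prime to $6$. The identity $c(3D)=9a(9D)-3a(D)$ now shows that $n\,b(3^in)$
tends to $12\lambda(3d)w_d(n)$ as $i\to\infty$, uniformly in $n$. Proposition
\ref{PropLog} therefore applies for every $e$, and it gives $L_3(d)=\lambda(3d)$.
Finally, if $3D=df^2$, then
\[
\lambda(D)=-\lambda(3df^2)=-\epsilon(f)\frac{w_d(f_3)}{f_3}\lambda(3d).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmFormula}(ii)]
We work modulo $5$. Let $p\ne5$ be an odd prime. By \eqref{Uweights} and Lemma
\ref{LemG}, both $H_p|U_5$ and $G_1|U_5^2=H|U_5-H|U_5^3$ lie in $\M_{5/2}$. Both are
$O(q^{3/8})$, so they vanish by (a). The recursion used for \eqref{HeckeThree} then
verifies the hypothesis of Proposition \ref{PropLog} with $e=1$ and
$\beta=c(25^{i_0}d)$. Here $i_0=0$ if $5\mid d$, and $i_0=1$ otherwise. It follows
that $L_5(d)\in\Z_5$ and that
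\begin{equation}\label{cfive}
c(df^2)\equiv\epsilon(f)\frac{w_d(f_5)}{f_5}L_5(d)\pmod5
\qquad\text{if $f$ is odd and } 5\mid df .
\end{equation}

By \eqref{FH} and \eqref{HUV},
\[
24F=H|V_3-H|U_3+g,\qquad g=E(1+9Y)/\eta(3\tau)^3.
\]
The form $g\,\eta(3\tau)^{75}$ lies in $M_{38}(\Gamma_0(3))$, and its image under
$U_5$ is congruent to $(g|U_5)\eta(3\tau)^{15}$. The filtration rules hold in integral
weight on $\Gamma_0(3)$ \cite{Katz2}. So this image has filtration at most $62/5$,
hence at most $10$. The coefficients of $q^{5/8}$ and $q^{45/8}$ in $g$ are $255$ and
$14526135$, so the image is $O(q^4)$ modulo $5$. Since $4>10/3$, it vanishes by
Sturm's bound. Therefore
\[
a(D)\equiv c(3D)-c(D/3)\pmod5\qquad\text{if } 5\mid D.
\]
Now put $3D=df^2$ and apply \eqref{cfive}.
\end{proof}

\section{Proof of Theorem \ref{ThmThree}}

Let $d\equiv7\pmod8$ be positive and squarefree, and put $K_p=K\otimes\Q_p$. On the
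units of the maximal order of $K_3$, define a homomorphism
\[
l(x)=\frac{(3-\chi_d(3))\log_3(x/\bar x)}{\sqrt{-d}\,\log_32},
\]
so that $L_3(d)=l(\alpha)$.

The image of $l$ is $\delta(d)\Z_3$. Indeed, if $3\nmid d$, then $\log_3(x/\bar x)$
ranges over $3\sqrt{-d}\,\Z_3$. If $3\mid d$, then every unit lies in
$\Z_3^\times(1+y\sqrt{-d})$ for some $y\in\Z_3$, and
\[
l(1+y\sqrt{-d})=\frac{6}{\log_32}\left(y-\frac{d}{3}y^3+\frac{d^2}5y^5-\cdots\right).
\]
The bracket is congruent to $(1-d/3)y$ modulo $3$, and it has valuation $1$ at $y=3$.

Let $\psi$ be the reduction of $l/\delta(d)$ modulo $3$. We call $d$ \emph{good} if
$\psi(\alpha)\ne0$, that is, if $L_3(d)/\delta(d)$ is a unit.

Let $\mathcal C$ be the group of continuous homomorphisms $K_3^\times\to\Z/3\Z$ that
change sign under conjugation and restrict to a multiple of $\psi$ on the units. It
depends only on $K_3$. Its order is $9$ if $K_3=\Q_3^2$, and $3$ otherwise. By local
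class field theory, each pair $\pm\kappa\in\mathcal C$ gives an \'etale cubic algebra
over $\Q_3$ with quadratic resolvent $K_3$. Let $\Sigma_3$ be the set of these
algebras. If $K_3=\Q_3^2$, it consists of $\Q_3^3$ and four cyclic cubic fields.
Otherwise it consists of $\Q_3\times K_3$ and one non-Galois cubic field. In both
cases
\begin{equation}\label{mass}
\sum_{R\in\Sigma_3}\frac2{|\Aut R|}=3.
\end{equation}

\begin{lemma}\label{LemCubic}
If $d$ is not good, then there is a cubic field $R$ with quadratic resolvent $K$ such
that $2$ splits completely in $R$, no prime other than $3$ is totally ramified in
$R$, and $R\otimes\Q_3\in\Sigma_3$.
\end{lemma}
\begin{proof}
Let $C$ be the quotient of the id\`ele class group of $K$ by $\mathbb C^\times$, by
$\ker\psi$, and by the local units at the finite places not above $3$. The units of
$K$ are $\pm1$, so there is an exact sequence
\[
0\to\Z/3\Z\to C\to\mathrm{Cl}(K)\to0.
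\]
Conjugation acts as $-1$ on both outer groups, hence also on the $3$-part of $C$. In
$C$ we have $h[\p]=\pm\psi(\alpha)=0$. Since $|C|=3h$, some surjection $C\to\Z/3\Z$
kills $[\p]$, and so also $[\bar\p]$. It defines a cyclic cubic extension of $K$ with
Galois group $S_3$ over $\Q$. This extension of $K$ is unramified outside $3$ and
split above $2$, and its character on $K_3^\times$ lies in $\mathcal C$. We take $R$
to be a cubic subfield.
\end{proof}

\begin{proposition}\label{PropGood}
Let $S$ be a finite set of primes containing $2$ and $3$. Fix an \'etale quadratic
algebra $K_p$ over $\Q_p$ for each $p\in S$, with $K_2=\Q_2^2$. Among the $d$ for
which $\Q(\sqrt{-d})$ has these completions, the good ones have lower density at least
$1/2$.
\end{proposition}
\begin{proof}
Write $\Disc$ for the discriminant of a local algebra, as a power of $p$. The number
of $d<X$ with the given completions is asymptotic to
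\[
\frac X2\prod_{p\in S}\frac{1-p^{-1}}{2\Disc(K_p)}\prod_{p\notin S}(1-p^{-2}).
\]
Fix \'etale cubic algebras $R_p$ for $p\in S$. Consider the complex cubic fields that
have these completions and no totally ramified prime outside $S$. By the
Davenport--Heilbronn theorem with local conditions \cite[Theorem 8]{BST}, the number
of them with absolute discriminant less than $X'$ is asymptotic to
\[
\frac{X'}4\prod_{p\in S}\frac{1-p^{-1}}{|\Aut R_p|\Disc(R_p)}
\prod_{p\notin S}(1-p^{-2}).
\]
Suppose each $R_p$ has resolvent $K_p$. Then the condition $d<X$ on the resolvent
field corresponds to $X'=X\prod_{p\in S}\Disc(R_p)/\Disc(K_p)$. Hence the average over
$d$ of the number of fields as in Lemma \ref{LemCubic} is
\[
\frac12\prod_{p\in S}\ \sum_{R_p}\frac{2}{|\Aut R_p|},
\]
where $R_p$ runs over the algebras permitted by that lemma.

At $2$ only $\Q_2^3$ is permitted, and the factor is $1/3$. At $3$ the factor is $3$,
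by \eqref{mass}. At any other $p$ we have $\Q_p\times K_p$, together with the
unramified cubic field when $K_p$ is split, so the factor is $1$. The average is thus
$1/2$. Every $d$ that is not good contributes at least one field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmThree}]
Let $D=8N-3$ be divisible by $3^v$, and write $3D=df^2$. Theorem \ref{ThmFormula}(i)
gives $a(D/f_3^2)\equiv\pm L_3(d)\pmod{27}$. Applying \eqref{HeckeThree} with
$n=f_3$, we obtain
\begin{equation}\label{key}
\pp(N)\equiv W(N)\,\rho(N)\pmod{3^{3v+7}},
\end{equation}
where $\rho(N)\in\Z_3$ is a unit exactly when $d$ is good. This proves that the
condition on $W$ is sufficient.

Conversely, suppose $3^e$ divides $\pp$ throughout the progression. Let $N_0$ belong
to the progression, and write $D_0=8N_0-3=d_0f^2/3$. By Proposition \ref{PropGood},
there is a good $d$ such that $d/d_0$ is a square in $\Z_p^\times$ for every
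$p\mid6AD_0$. Then $D=df^2/3$ is an integer, and $D\equiv u^2D_0\pmod{8A}$ for some
$u$ prime to $8A$. Write $D=8N-3$. Lemma \ref{LemSquares} gives $3^e\mid\pp(N)$, so
$3^e\mid W(N)$ by \eqref{key}. Finally $W(N)=W(N_0)$, because $\delta(d)=\delta(d_0)$
and $\chi_d(p)=\chi_{d_0}(p)$ for all $p\mid f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorDensity}]
The $N\not\equiv2\pmod3$ with $8N-3$ squarefree have density
$\frac59\prod_{p\ge5}(1-p^{-2})=5/\pi^2$, and they satisfy $W(N)=1$. They fall into
three classes according to $K_3$. In one class $d=3(8N-3)$, and in the other two
$d=(8N-3)/3$. Apply Proposition \ref{PropGood} and \eqref{key} to each class.
\end{proof}

\section{Proof of Theorem \ref{ThmOthers}}

\begin{proof}[Proof of part (i)]
Suppose that $\ell=2$, or that $\ell\nmid3A$. Let $N$ be the odd part of $A$, so that
$\ell\nmid3N$, and let $r=8B-3$. The integers congruent to $5$ modulo $8$ form a
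single class modulo the squares of $2$-adic units. So Lemma \ref{LemSquares} gives
$\ell\mid a(D)$ for all $D\equiv r\pmod N$. After passing to a subprogression, we may
assume that $\leg{-3r}p=-1$ for some prime $p\mid N$. Then
\[
g=\frac1N\sum_{k\bmod N}e^{-2\pi irk/N}\hat F(\tau+8k/N)
=\sum_{D\equiv r\ (N)}a(D)q^{D/8}
\]
is weakly holomorphic and divisible by $\ell$. By the theorem of Deligne and Rapoport,
$g|\gamma$ is divisible by $\ell$ for $\gamma=\mat10{\ell^s}1$ and large $s$.

We compute the leading term of $g|\gamma$. By \eqref{Fricke}, $\hat F|\gamma$ begins
with a root of unity times $3^{-3/2}q^{-1/24}$. Moreover
$\hat F|\gamma'=O(|q|^{-1/24})$ for every $\gamma'\in\SL_2(\Z)$. If $N\nmid k$, then
\[
\mat1{8k/N}01\gamma=\gamma'\mat{1/N'}{*}0{N'},\qquad N'=N/\gcd(k,N)>1,
\]
with $\gamma'\in\SL_2(\Z)$. So the $k$th term is $O(|q|^{-1/(24N'^2)})$. The leading
coefficient of $g|\gamma$ is therefore a root of unity times $3^{-3/2}/N$. This is a
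unit at $\ell$, a contradiction.
\end{proof}

For part (ii) we need two propositions about $H$.

\begin{proposition}\label{PropClasses}
Let $\ell\ge5$ and $v\ge0$, and fix a sign. Suppose that $\ell\mid c(\ell^vx)$ for all
$x>0$ with $\leg{-x}\ell=\pm1$. Then $v=0$ and the sign is $-$.
\end{proposition}
\begin{proof}
We work modulo $\ell$ and use Lemma \ref{LemG}.

First let $v$ be odd, so that $G_v^\pm=0$. By \eqref{pm}, $\theta^{(\ell+1)/2}G_v$
equals $\theta G_v$ up to sign. By (a) and (b) we have
$\theta G_v\in\M_{\ell/2+2}$, and this series is $O(q^{1/8})$. If it is non-zero, then
its filtration is at least $3/2$, and so equals $\ell/2+2$. By (b), each of the next
$(\ell-1)/2$ applications of $\theta$ then raises the filtration, which is impossible.
Hence $\theta G_v=0$ and $G_v=(G_{v+1})^\ell$. This gives $\omega(G_{v+1})\le1/2$,
contrary to Lemma \ref{LemG}.

Next let $v\ge2$ be even, and let the sign be $-$. Then
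$\theta G_v^-=\theta H^-\in\M_{\ell+3/2}$. On the other hand, (b) gives
\[
\omega(\theta^iG_v)=\ell-\tfrac12+i(\ell+1)\qquad(0\le i\le\tfrac{\ell+1}2).
\]
By \eqref{pm}, $\omega(\theta G_v^-)=\ell-\frac12+\frac12(\ell+1)^2$, a contradiction.

Finally let $v\ge0$ be even, and let the sign be $+$. Then $H^+=-q^{-1/8}$ if $v=0$,
and $H^+=G_v^+$ otherwise. Hence, for $\kappa=1$ or $\kappa=0$, the series
\[
H-H|U|V+\kappa q^{-1/8}=H^++H^-+\kappa q^{-1/8}
\]
lies in some $\M_k$. Multiply by $\eta^3$ and apply $U$. Jacobi's identity gives
$\eta^3|U=0$, so
\[
\bigl(\eta^3H+\kappa(q;q)_\infty^3\bigr)\big|U
\]
is the reduction of a holomorphic modular form of integral weight. By a theorem of
Serre \cite{Serre2}, its coefficient of $q^p$ vanishes for infinitely many primes $p$.
For $p>2\ell+1$ the number $\ell p$ is not triangular. So by \eqref{Hformula}, where
$s$ takes the values $1,2,\ell,2\ell$, this coefficient is congruent to
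\[
12(1+p)+12(1-2+2p-p)=24p.
\]
This is non-zero, a contradiction.
\end{proof}

The next proof ends with a degree estimate of the kind used by Kaneko \cite{Kan}.

\begin{proposition}\label{PropInert}
If $\ell\ge5$ and $H^-\equiv0\pmod\ell$, then $\ell\in\{5,7,11,23\}$.
\end{proposition}
\begin{proof}
Suppose $\ell\ge13$ and $\ell\ne23$. We first find $d\equiv7\pmod8$ with $0<d<\ell$
and $\leg{-d}\ell=-1$. If there is none, then the Legendre symbol is constant on
$L=\lfloor\ell/8\rfloor$ consecutive residues, namely $i-8^{-1}$ for $1\le i\le L$.
For $1\le k\le L$, the standard identity
\[
\sum_{x\bmod\ell}\Bigl(\sum_{i=1}^k\leg{x+i}\ell\Bigr)^2=k(\ell-k)
\]
then gives $k(L-k+2)\le\ell$. With $k=\lfloor L/2\rfloor+1$ we get
$(L+1)(L+3)\le4(8L+7)$, so $L\le28$ and $\ell\le231$. For these primes, a direct check
shows that one of $d=7,15,23,31,47$ works.

We may take $d$ to be squarefree. By hypothesis $\ell\mid n\,b(n)$ for all $n$. So
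\eqref{Psi} and \eqref{logPsi} give
\[
\theta J\sum_{i=1}^h\left(\frac1{J-\bar J_i}-\frac1{J-J_i}\right)
=\frac{\theta\Psi}{\Psi}\equiv0
\]
modulo a prime $\mathfrak l$ above $\ell$. Since $h<d<\ell$, comparison of residues
shows that $J_1\equiv\bar J_i\pmod{\mathfrak l}$ for some $i$.

The values $J_1$ and $\bar J_i$ correspond to points $(C,C[\bar\p])$ and $(C',C'[\p])$
of $X_0(2)$. Here $C$ and $C'$ are elliptic curves with complex multiplication by
$\mathcal O_K$, normalized by the action on the tangent space, and we choose models
with good reduction. So there is an isomorphism $\iota$ between the reductions which
takes $C[\bar\p]$ to $C'[\p]$. Put $\varpi=(1+\sqrt{-d})/2$ and
\[
\varphi=\iota\circ[\varpi]-[\varpi]\circ\iota.
\]
Since $\varpi\in\p\setminus\bar\p$, the map $\varphi$ is non-zero on $C[\bar\p]$. Its
differential is zero, so $\ell\mid\deg\varphi$. But $2\varphi$ is a difference of two
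isogenies of degree $d$, so $\deg\varphi\le d<\ell$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of part (ii)]
First let $\ell=3$. By Dirichlet's theorem, every subprogression whose step is a power
of $3$ contains an $N$ with $f_3=1$, and then $W(N)=\delta(d)$. By Theorem
\ref{ThmThree}, the congruence fails modulo $9$, and $\delta(d)=3$ throughout the
progression. The latter means that $8N-3$ always has the form $9^j(3k+1)$. So $A$ does
not divide $8B-3$, the exponent $j$ is constant, and the progression lies in one of
those in \eqref{family}.

Now let $\ell\ge5$, and write $8B-3=\ell^vD'$ with $\ell\nmid D'$. Passing to a
subprogression, we may assume that $\ell^{v+1}\mid A$. By Lemma \ref{LemSquares},
$\ell$ divides both $a(\ell^vx)$ and $c(\ell^vx/3)$ for all $x>0$ with
$\leg x\ell=\leg{D'}\ell$. Propositions \ref{PropClasses} and \ref{PropInert} show
that $v=0$, that $\leg{-3D'}\ell=-1$, and that $\ell\in\{5,7,11,23\}$.

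Thus $\ell\mid a(D)$ whenever $\leg{-3D}\ell=-1$. The value $a(5)=1$ excludes $\ell=7$
and $\ell=11$, and $a(13)=3$ excludes $\ell=23$. For $\ell=5$, the condition on $D'$
says that $B\equiv3,4\pmod5$. By Lemma \ref{LemSquares}, a congruence modulo $25$
would force $25$ to divide $a(21)=5$.
\end{proof}

\end{document}
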